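# A short, self-contained proof that MAX NAE-SAT is Unique-Games-hard below 7/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek, Huang, Potechin and Zwick proved that it is Unique-Games-hard to satisfy more than a $3(\sqrt{21}-4)/2+\varepsilon$ fraction of an almost satisfiable MAX NAE-$\{3,5\}$-SAT instance, even without negated literals. Their proof goes through semidefinite programming and Raghavendra's theorem. We prove the full theorem directly from the definition of a unique game. The only tools are Parseval's identity and the inequalities of Jensen and Hölder.

## 1. Introduction

An instance $\Phi$ of MAX NAE-$\{3,5\}$-SAT is a list of clauses with rational weights summing to 1. Each clause consists of 3 or 5 literals on distinct variables, and is satisfied if they are not all equal. The instance is *monotone* if no literal is negated. Its value $\operatorname{val}(\Phi)$ is the largest weight that an assignment satisfies.

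A *unique game* $G$ consists of disjoint vertex sets $U,V$, a label set $[R]$, and a rational probability distribution on edges $(u,v,\pi)$. Here $u\in U$, $v\in V$, and $\pi$ is a permutation of $[R]$. Its value $\operatorname{val}(G)$ is the maximum of $\Pr[\ell(v)=\pi(\ell(u))]$ over labelings $\ell:U\cup V\to[R]$.

The Unique Games Conjecture (UGC) [Kho02] says that for every $\delta>0$ there is an $R$ for which it is NP-hard to distinguish $\operatorname{val}(G)\ge1-\delta$ from $\operatorname{val}(G)\le\delta$. (A game on a general graph can be made bipartite by taking two copies of its vertex set. This does not decrease the value. It increases the value at most fourfold, because each vertex can adopt the label of a random one of its copies.)

Throughout, put
$$\alpha=\frac{3(\sqrt{21}-4)}2\approx0.8739,\qquad p=\frac3{\sqrt{21}}.$$

**Theorem 1** (Brakensiek, Huang, Potechin and Zwick [BHPZ]). *Assume the UGC. For every $\varepsilon>0$ it is NP-hard to distinguish instances of MAX NAE-$\{3,5\}$-SAT of value at least $1-\varepsilon$ from instances of value less than $\alpha+\varepsilon$. This holds even for monotone instances.*

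We prove it in the following explicit form.

**Theorem 2.** *Fix $R$ and a rational $\eta\in(0,1)$. There is a deterministic polynomial-time map from unique games $G$ with $R$ labels to monotone MAX NAE-$\{3,5\}$-SAT instances $\Phi$ such that*
$$\operatorname{val}(G)\ge1-\eta\ \Longrightarrow\ \operatorname{val}(\Phi)\ge1-10\eta,$$
$$\operatorname{val}(G)\le\eta^5\ \Longrightarrow\ \operatorname{val}(\Phi)\le\alpha+3\eta.$$

Theorem 1 follows by taking $\eta\le\varepsilon/10$ and $\delta=\eta^5$.

### Previous work

Håstad [Hås01] proved NP-hardness of $(7/8+\varepsilon)$-approximation for clauses of size 4. Theorem 1 was the first bound below $7/8$. For almost satisfiable instances with clause sizes 3 and 5, [BHPZ] conjecture that the true threshold is about $0.8729$.

The only proofs of Theorem 1 that I know are the two in [BHPZ]. One bounds all Gaussian rounding schemes and converts the bound into an SDP integrality gap using [RS09]. The other constructs an integrality gap explicitly. Both then invoke Raghavendra's theorem [Rag08], which rests on the invariance principle [MOO10, Mos10]. The monotone case needs a further argument (Section 3.2 and Appendix F of [BHPZ]). The same authors' recent bound for MAX SAT [BHPZ26] also goes through Raghavendra's theorem.

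A proof of the UGC has been announced [OAI26]. We do not use it. Combined with Theorem 2, it would make Theorem 1 unconditional.

### What is new

The contribution is the proof. It uses no semidefinite program, rounding scheme or Gaussian variable, and it quotes neither Raghavendra's theorem nor an invariance theorem. Three observations make this possible.

1. The hard distribution on five bits differs from a simple mixture of product distributions only in its fourth moments. Exchanging the two in one coordinate therefore changes each fourfold product by a single explicit term.
2. The test's own pairwise correlation, $1/3$, is exactly the one at which Bonami's elementary $(2,4)$ inequality bounds that term. The bound holds for every bounded function, with no smoothing or degree truncation.
3. Completing one square, in (4) below, handles functions that are not odd. So the monotone case needs no separate argument.

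The remaining ideas are borrowed. The clause distributions (up to a global sign), the weight $p$, and the bound of a fourth moment by the square of a second moment come from [BHPZ]. The long-code reduction and the decoding by influences follow [KKMO07]. Exchanging coordinates one at a time is Lindeberg's method, as in [MOO10, Mos10]. Comparisons between discrete distributions with equal pairwise marginals appear in earlier hardness proofs, such as [OW09, AH13]. Everything we use from these sources is proved below.

## 2. Notation and one inequality

Identify a function $g:\{\pm1\}^R\to[-1,1]$ with its multilinear polynomial $\sum_S\hat g(S)\prod_{i\in S}x_i$. For $z\in[-1,1]^R$, the number $g(z)$ is the mean of $g$ on independent bits with means $z_i$. In particular $|g(z)|\le1$. Norms and inner products refer to the uniform measure on the cube.

The partial derivative $\partial_ig$ does not depend on $x_i$. It is half the difference of two values of $g$, so $|\partial_ig|\le1$. The *influence* of coordinate $i$ is
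$$I_i(g)=\|\partial_ig\|_2^2=\sum_{S\ni i}\hat g(S)^2.$$

Two uniform strings $x,y$ are *$\rho$-correlated* if the pairs $(x_i,y_i)$ are independent and $\mathbb E\,x_iy_i=\rho$. Expanding $g$ then gives
$$\mathbb E\,g(x)g(y)=\sum_S\rho^{|S|}\hat g(S)^2.\tag{1}$$

The next lemma is a standard consequence of Bonami's inequality [Bon70]. We include the usual proof of both (see [O'D14, Chapter 9]).

**Lemma 3.** *Let $d:\{\pm1\}^R\to[-1,1]$, and let $x,y$ be $\rho$-correlated with $\rho\in\{0,\frac13\}$. Then*
$$\mathbb E\,d(x)^2d(y)^2\le\|d\|_2^3.$$

*Proof.* For $\rho=0$ the left side is $\|d\|_2^4\le\|d\|_2^3$. Let $\rho=\frac13$, and put $T\psi(x)=\psi(x/\sqrt3)$.

We first show $\|T\psi\|_4\le\|\psi\|_2$ for every real function $\psi$, by induction on $R$. The case $R=0$ is trivial. Write $\psi=a+x_Rb$, where $a,b$ do not depend on $x_R$. By Cauchy–Schwarz and induction,
$$\begin{aligned}\|T\psi\|_4^4&=\mathbb E\big[(Ta)^4+2(Ta)^2(Tb)^2+\tfrac19(Tb)^4\big]\\&\le\big(\|Ta\|_4^2+\|Tb\|_4^2\big)^2\le\big(\|a\|_2^2+\|b\|_2^2\big)^2=\|\psi\|_2^4.\end{aligned}$$

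Now let $\varphi$ be the function $d^2$ on the cube. By (1), the quantity to be bounded is $\|T\varphi\|_2^2$. Hölder's inequality gives
$$\|T\varphi\|_2^2=\langle\varphi,TT\varphi\rangle\le\|\varphi\|_{4/3}\|TT\varphi\|_4\le\|\varphi\|_{4/3}\|T\varphi\|_2.$$
Since $0\le\varphi\le1$, we conclude that $\|T\varphi\|_2^2\le\|\varphi\|_{4/3}^2\le(\mathbb E\varphi)^{3/2}=\|d\|_2^3$. ∎

## 3. The test

Independent $\pm1$ bits with means $t_1,\dots,t_k$ are all equal with probability
$$A_k(t)=\prod_j\frac{1+t_j}2+\prod_j\frac{1-t_j}2=2^{1-k}\sum_{\substack{J\subseteq[k]\\|J|\text{ even}}}\ \prod_{j\in J}t_j.$$

We use three distributions. The third appears only in the analysis.

- $\mu_3$: take three copies of a uniform sign and flip one, chosen uniformly.
- $\mu_5$: take five copies of a uniform sign and flip one, chosen with probabilities $\frac16,\frac16,\frac16,\frac16,\frac13$.
- $\nu$: let $z$ be $-1,0,1$ with probabilities $\frac16,\frac23,\frac16$. Then take five independent bits with means $z,z,z,z,0$.

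All three are symmetric under negation, so their odd moments vanish. Under $\mu_k$, the product of the bits in a set $J$ of even size has mean $1-2\Pr[\text{the flipped bit is in }J]$. So the pairwise correlations of $\mu_3$ are $-\frac13$. The nontrivial even moments of the other two distributions are:

| $J$ | $\mu_5$ | $\nu$ |
|---|---|---|
| two of the first four bits | $1/3$ | $1/3$ |
| the fifth bit and one other | $0$ | $0$ |
| the first four bits | $-1/3$ | $1/3$ |
| the fifth bit and three others | $-2/3$ | $0$ |

Thus passing from $\mu_5$ to $\nu$ adds $\frac23$ to each fourth moment and changes no other moment.

For a distribution $\lambda$ on $\{\pm1\}^k$, let $x^1,\dots,x^k$ be the rows of a $k\times R$ matrix whose columns are independent samples from $\lambda$. Put
$$P_\lambda(g)=\mathbb E\,A_k\big(g(x^1),\dots,g(x^k)\big).$$

**Proposition 4.** *Every $g:\{\pm1\}^R\to[-1,1]$ satisfies*
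$$(1-p)P_{\mu_3}(g)+pP_{\mu_5}(g)\ \ge\ 1-\alpha-\sum_iI_i(g)^{3/2}.$$

*Proof.* Let $s=\sum_S3^{-|S|}\hat g(S)^2$.

**Step 1: three bits.** By (1),
$$4P_{\mu_3}(g)=1+3\sum_S(-\tfrac13)^{|S|}\hat g(S)^2\ \ge\ 1-3s.\tag{2}$$

**Step 2: from $\mu_5$ to $\nu$.** Switch the columns from $\mu_5$ to $\nu$, one at a time. By the table, the joint law of any two rows never changes: they stay $\frac13$-correlated or $0$-correlated. So only the five terms of $A_5$ with $|J|=4$ are affected.

Fix such a $J=\{j_1,j_2,j_3,j_4\}$, and consider the switch of column $i$. Write $g=e+x_id$, where $d=\partial_ig$ and $e$ do not depend on $x_i$. Then
$$\prod_{j\in J}g(x^j)=\prod_{j\in J}\big(e(x^j)+x^j_i\,d(x^j)\big)$$
is a multilinear polynomial in column $i$, with coefficients that depend only on the other columns. The switch changes the mean of the top monomial by $\frac23$ and preserves the means of the others. So the expectation of the product changes by exactly $\frac23\,\mathbb E\prod_{j\in J}d(x^j)$. By Cauchy–Schwarz and Lemma 3,
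$$\Big|\mathbb E\prod_{j\in J}d(x^j)\Big|\le\Big(\mathbb E\,d(x^{j_1})^2d(x^{j_2})^2\Big)^{1/2}\Big(\mathbb E\,d(x^{j_3})^2d(x^{j_4})^2\Big)^{1/2}\le I_i(g)^{3/2}.$$
Sum over $i$ and $J$. Since $5\cdot\frac1{16}\cdot\frac23<1$,
$$P_{\mu_5}(g)\ \ge\ P_\nu(g)-\sum_iI_i(g)^{3/2}.\tag{3}$$

**Step 3: five bits under $\nu$.** Let $z\in\{-1,0,1\}^R$ list the hidden values of the columns, and put $h=g(z)$ and $m=g(0)$. Given $z$, the values $g(x^1),\dots,g(x^5)$ are independent with means $h,h,h,h,m$. Hence $\mathbb Eh=\mathbb E\,g(x^1)=m$, and $\mathbb Eh^2=\mathbb E\,g(x^1)g(x^2)=s$ by (1). Using $h^2\le1$ and then Jensen's inequality,
$$\begin{aligned}16P_\nu(g)&=\mathbb E\big[1+6h^2+4mh+4mh^3+h^4\big]\\&=1+6s+\mathbb E\big[4m^2+4mh^3+h^4\big]\\&\ge1+6s+\mathbb E\big[(2mh+h^2)^2\big]\\&\ge1+6s+(2m^2+s)^2\ \ge\ 1+6s+s^2.\end{aligned}\tag{4}$$

**Conclusion.** Combine (2) and (4), and minimize over real $s$:
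$$\begin{aligned}16\big[(1-p)P_{\mu_3}(g)+pP_\nu(g)\big]&\ge4-3p-2(6-9p)s+ps^2\\&\ge4-3p-\frac{(6-9p)^2}p=112-84p-\frac{36}p.\end{aligned}$$
Since $84p=36/p=12\sqrt{21}$, the last expression is $112-24\sqrt{21}=16(1-\alpha)$. Now apply (3). ∎

## 4. The reduction: proof of Theorem 2

We may assume that $10(2/3)^R\le\eta$. Indeed, replacing $[R]$ by $[R]\times[t]$ for a constant $t$, and each $\pi$ by $\pi\times\mathrm{id}$, does not change the value of $G$. For a string $x$, define $\pi x$ by $(\pi x)_{\pi(i)}=x_i$.

The variables are the pairs $(v,y)\in V\times\{\pm1\}^R$. An assignment is thus a family of functions $f_v:\{\pm1\}^R\to\{\pm1\}$. Let $\Phi_0$ be the following distribution on monotone clauses.

1. Let $u$ be the left endpoint of a random edge of $G$.
2. Let $k=5$ with probability $p$, and $k=3$ otherwise. Sample rows $x^1,\dots,x^k$ with independent columns from $\mu_k$.
3. Independently for each $j\in[k]$, sample an edge $(u,v_j,\pi_j)$ conditioned on $u$. Obtain $y^j$ from $\pi_jx^j$ by flipping each bit independently with probability $\eta/2$.
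4. Output the clause $\mathrm{NAE}\big((v_1,y^1),\dots,(v_k,y^k)\big)$.

To obtain $\Phi$, replace $p$ by a rational in $(0,1)$ within $\eta$ of it, and condition on the variables of the clause being distinct. As $R$ is constant, the clauses and their weights can be listed in polynomial time.

Given the edges and $y^j$, the bits of any other $y^{j'}$ are independent, and each takes either value with probability at most $\frac23$. So a variable repeats with probability at most $\binom52(2/3)^R\le\eta$. Hence $\Phi$ and $\Phi_0$ are within total variation distance $2\eta$, and their values differ by at most $2\eta$. It remains to analyze $\Phi_0$.

**Completeness.** Let $\ell$ be a labeling of value at least $1-\eta$, and set $f_v(y)=y_{\ell(v)}$. Each sampled edge is distributed as a random edge of $G$. So with probability at least $1-5\eta-5\eta/2$, all $k$ edges are satisfied and none of the $k$ bits $y^j_{\ell(v_j)}$ was flipped. In that case the values in the clause are $(x^1_{\ell(u)},\dots,x^k_{\ell(u)})$. This column lies in the support of $\mu_k$, so its entries are not all equal. Thus $\operatorname{val}(\Phi_0)\ge1-8\eta$ and $\operatorname{val}(\Phi)\ge1-10\eta$.

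**Soundness.** Suppose that $\operatorname{val}(G)\le\eta^5$, and fix any assignment $(f_v)$. Put
$$F_v(y)=f_v\big((1-\eta)y\big),\qquad g_u(x)=\mathbb E_{(v,\pi)\mid u}\,F_v(\pi x).$$
Given $u$ and the rows $x^j$, the values in the clause are independent bits with means $g_u(x^j)$. By Proposition 4, the satisfied weight in $\Phi_0$ is
$$1-\mathbb E_u\big[(1-p)P_{\mu_3}(g_u)+pP_{\mu_5}(g_u)\big]\ \le\ \alpha+\mathbb E_u\sum_iI_i(g_u)^{3/2}.\tag{5}$$

We bound the last term. For every $n\ge 0$ we have $n(1-\eta)^{2n}\le\sum_{0\le j<n}(1-\eta)^j\le1/\eta$. So Parseval's identity gives
$$\sum_iI_i(F_v)=\sum_S|S|(1-\eta)^{2|S|}\hat f_v(S)^2\le\frac1\eta.$$
Also $\partial_ig_u(x)=\mathbb E_{(v,\pi)\mid u}(\partial_{\pi(i)}F_v)(\pi x)$, so Jensen's inequality gives
$$I_i(g_u)\le\mathbb E_{(v,\pi)\mid u}\,I_{\pi(i)}(F_v).\tag{6}$$
In particular, $\sum_iI_i(g_u)\le1/\eta$ as well.

We can therefore label the vertices independently at random so that each $u$ gets label $i$ with probability at least $\eta I_i(g_u)$, and each $v$ gets label $i$ with probability at least $\eta I_i(F_v)$. The expected value of this labeling is at most $\operatorname{val}(G)$. Together with (6), this gives
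$$\eta^5\ \ge\ \eta^2\,\mathbb E_{(u,v,\pi)}\sum_iI_i(g_u)\,I_{\pi(i)}(F_v)\ \ge\ \eta^2\,\mathbb E_u\sum_iI_i(g_u)^2.$$
By Cauchy–Schwarz,
$$\mathbb E_u\sum_iI_i(g_u)^{3/2}\le\Big(\mathbb E_u\sum_iI_i(g_u)\Big)^{1/2}\Big(\mathbb E_u\sum_iI_i(g_u)^2\Big)^{1/2}\le\big(\eta^{-1}\eta^3\big)^{1/2}=\eta.$$
So (5) gives $\operatorname{val}(\Phi_0)\le\alpha+\eta$, and hence $\operatorname{val}(\Phi)\le\alpha+3\eta$. This proves Theorem 2, and with it Theorem 1. ∎
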